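\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zp}{\mathbb{Z}_p}

\title[Differential operators determine the cotangent bundle]{A short proof that differential operators determine the cotangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tikaradze's theorem that smooth complex affine varieties with derived Morita equivalent rings of differential operators have symplectomorphic cotangent bundles. The key degree estimate in characteristic $p$ is obtained from explicit global identities, without a compactification.
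\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth affine scheme over a ring $S$, and let $T_X$ be its module of $S$-linear vector fields. We write $T^*X$ for the relative cotangent bundle, so that $\OO(T^*X)=\Sym_{\OO(X)}T_X$. The ring of differential operators $D(X)$ is the $S$-algebra generated by the algebra $\OO(X)$ and the module $T_X$, with relations
$$f\cdot\theta=f\theta,\qquad \theta\cdot f-f\cdot\theta=\theta(f),\qquad \theta\cdot\eta-\eta\cdot\theta=[\theta,\eta]$$
for $f\in\OO(X)$ and $\theta,\eta\in T_X$. Its formation commutes with base change. It is flat over $S$, since its associated graded ring is $\OO(T^*X)$.

The background for this note is the following question.

\begin{problem}
Is a smooth affine variety $X$ over $\CC$ determined by the algebra $D(X)$, or even by its derived category of modules?
\end{problem}

For curves, the algebra determines $X$ by work of Makar-Limanov \cite{ML}, and so does its Morita class by work of Berest and Wilson \cite{BW}. The derived form of the question is the affine case of a conjecture of Orlov, discussed in \cite{T}. In arbitrary dimension, Tikaradze proved the following.

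\begin{theorem}[\cite{T}]\label{main}
Suppose that $X$ and $Y$ are smooth affine varieties over $\CC$ and that the $\CC$-algebras $D(X)$ and $D(Y)$ are derived Morita equivalent. Then there is an isomorphism of symplectic varieties $T^*X\cong T^*Y$.
\end{theorem}

Our aim is a simpler proof. We keep the strategy of \cite{T}, which goes back to Belov-Kanel and Kontsevich \cite{BK} and to Tsuchimoto \cite{Ts}. Modulo $p$, the center of $D(X)$ is a copy of $\OO(T^*X)$, so a Morita equivalence gives a symplectomorphism in characteristic $p$. One can return to characteristic $0$ provided that its degree is bounded independently of $p$, and this bound is the main difficulty.

For automorphisms of the Weyl algebra the bound can be read off from a monomial basis \cite[Lemma 3]{BK}. For general $X$, the proof in \cite{T} shrinks $X$ to an \'etale chart and estimates poles along the boundary of a smooth projective compactification. It then needs further estimates for the denominators introduced by the chart and by the Morita equivalence. We replace all of this by three observations.
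\begin{enumerate}
\item The central element attached to $z\in\OO(T^*X)$ has full symbol exactly $z^p$, where the full symbol is defined globally by applying an operator to $e^{x\cdot\xi}$.
\item Taking a trace commutes with taking a $p$-th power. Hence a $p$-th root divides degrees by $p$, up to a constant factor, just as in a polynomial ring.
\item For all $p$ at once, the isomorphism of centers and its inverse are induced by two fixed linear maps $D(X)\rightleftarrows D(Y)$, which multiply degrees by at most a constant.
\end{enumerate}
Thus the estimate uses neither resolution of singularities nor divisors nor coherent cohomology, and no result of \cite{T} is assumed.

These observations rest on familiar devices. The first is the computation of the $p$-curvature of an exponential (\cite[Proposition 3]{BK}, \cite[\S2.5]{K}), applied to a generic linear function. The second adapts the classical trace argument for the finiteness of integral closure. The third uses the argument of Montgomery and Small \cite{MS} for the finite generation of a full corner. The convenience of reducing only to prime fields is also exploited in \cite{T2}.

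\section{Differential operators modulo $p$}

This section collects two standard facts. Base change is indicated by a subscript, and $Z(A)$ is the center of a ring $A$.

First, let $X$ be smooth and affine over $\Fp$. For $\theta\in T_X$, let $\theta^{[p]}\in T_X$ be its $p$-th iterate as a derivation. By Bezrukavnikov, Mirkovi\'c and Rumynin \cite[\S1.3]{BMR}, there is a ring isomorphism
\begin{equation}\label{center}
i=i_X:\OO(T^*X)\xrightarrow{\ \sim\ }Z(D(X)),\qquad i(f)=f^p,\quad i(\theta)=\theta^p-\theta^{[p]},
\end{equation}
where $f\in\OO(X)$ and $\theta\in T_X$. (They work over an algebraically closed field. The statement descends to $\Fp$, where the Frobenius twist is trivial.)

Second, if $A$ is a flat $\Zp$-algebra, then $Z(A/pA)$ carries the Poisson bracket
$$\{a,b\}=p^{-1}[\tilde a,\tilde b]\bmod p,$$
where $\tilde a,\tilde b\in A$ are any lifts of $a,b$ \cite[\S5.2]{BK}. For $A=D(X)$ with $X$ smooth and affine over $\Zp$, we have
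\begin{equation}\label{bracket}
\{i(z),i(w)\}=-i(\{z,w\}),\qquad z,w\in\OO(T^*X_{\Fp}),
\end{equation}
where the bracket on the right is the usual one, with $\{\theta,f\}=\theta(f)$. Indeed, both sides are biderivations and are compatible with restriction to open sets. So it suffices to compare them on \'etale coordinates $t_j$ and the dual vector fields $\partial_j$. There $i(\partial_j)=\partial_j^p$, and the claim is the congruence $[\partial_j^p,t_k^p]\equiv-p\,\delta_{jk}\pmod{p^2}$ of \cite[Lemma 2]{BK}.

\section{The auxiliary estimate}

From now on $S$ is a finitely generated subring of $\CC$. To \emph{enlarge} $S$ is to pass to a bigger such subring and change base. Finitely many finitely presented objects over $\CC$, with maps and identities between them, are defined over $S$ after an enlargement \cite[\S8]{EGA}.

Each finitely generated $S$-algebra $A$ will be given a finite set of generators, and the same generators are used after any base change. We write $\deg a\le m$ if $a$ is a linear combination of products of at most $m$ generators. An $S$-linear map $\phi:A\to B$ has \emph{linear growth} if there is an integer $c\ge1$ such that
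$$\deg a\le m\ \Longrightarrow\ \deg\phi(a)\le cm\qquad\text{for all } m\ge1.$$
This property does not depend on the generators, and \emph{the same $c$ works after every base change}. Examples are algebra homomorphisms (unital or not), multiplication by a fixed element, and the matrix entries $M_r(A)\to A$. Sums and composites of maps of linear growth have linear growth.

The estimate we need says that $i$ multiplies degrees by $p$, up to constant factors.

\begin{prop}\label{key}
Let $X$ be a smooth affine $S$-scheme with $X_\CC$ irreducible. After enlarging $S$, the $S$-module $\OO(T^*X)$ is projective, and there is an integer $c\geq1$ such that for all homomorphisms $S\to\Fp$, all $z\in\OO(T^*X_{\Fp})$ and all $m\ge1$:
\begin{enumerate}
\item[(a)] if $\deg z\le m$, then $\deg i(z)\le cpm$;
\item[(b)] if $\deg i(z)\le pm$, then $\deg z\le cm$.
\end{enumerate}
\end{prop}

These conclusions survive further enlargements of $S$, and a change of generators affects only $c$. Part (b) will be reduced to a statement about commutative rings.

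\begin{lemma}\label{root}
Let $R$ be a finitely generated commutative $S$-algebra such that $R_\CC$ is a regular domain. After enlarging $S$, the $S$-module $R$ is projective, and there is an integer $c\geq1$ such that for all $S\to\Fp$, all $f\in R_{\Fp}$ and all $m\ge1$,
$$\deg f^p\le pm\ \Longrightarrow\ \deg f\le cm.$$
\end{lemma}

\begin{proof}
Choose a Noether normalization $P_\CC=\CC[t_1,\dots,t_d]\subset R_\CC$. A finite surjective morphism of smooth varieties is flat \cite[Theorem 23.1]{M}, so $R_\CC$ is a finite projective $P_\CC$-module. Choose elements $b_1,\dots,b_r\in R_\CC$ and $P_\CC$-linear maps $\lambda_j:R_\CC\to P_\CC$ such that $f=\sum_j\lambda_j(f)b_j$ for all $f$. Let $\Tr:R_\CC\to P_\CC$ be the trace. The trace form is nondegenerate over $\Frac(P_\CC)$, so there are $g_j\in R_\CC$ and $0\ne\delta\in P_\CC$ with
$$\delta\,\lambda_j(f)=\Tr(g_jf)\qquad\text{for all $f$ and $j$}.$$
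Rescale so that some coefficient of $\delta$ is $1$. Enlarge $S$ so that $R$ is finite projective over $P=S[t_1,\dots,t_d]$ and all these data and identities are defined over $S$. In particular $R$ is projective over $S$.

The map $\mu:R\to M_r(P)$ given by $\mu(f)=(\lambda_j(fb_k))_{j,k}$ is linear and multiplicative, and $\Tr=\tr\circ\mu$. Hence $\Tr$ has linear growth, say with constant $c_1$. Let $c_2$ bound the degrees in $R$ of all $g_j$, $b_j$ and $t_k$.

Now change base along $S\to\Fp$. Every matrix $U$ over $\Fp[t_1,\dots,t_d]$ satisfies $\tr(U^p)=(\tr U)^p$, as one sees from its eigenvalues. Therefore
$$\bigl(\delta\,\lambda_j(f)\bigr)^p=\Tr(g_j^pf^p).$$
If $\deg f^p\le pm$, the right side has degree at most $pc_1(c_2+m)$. Degree is additive on products in a polynomial ring over a field, and $\delta$ remains nonzero. So $\deg\lambda_j(f)\le c_1(c_2+m)$, and $f=\sum_j\lambda_j(f)b_j$ has degree at most $c_1c_2(c_2+m)+c_2$.
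\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Enlarge $S$ so that the conclusions of Lemma \ref{root} hold for $R=\OO(T^*X)$. Let $x_1,\dots,x_n$ generate $\OO(X)$. The module $\Omega^1_{X/S}$ is projective and is generated by the $dx_j$, so there are vector fields $\theta_1,\dots,\theta_n$ with
\begin{equation}\label{dual}
\theta=\sum_j\theta(x_j)\,\theta_j\qquad\text{for all }\theta\in T_X.
\end{equation}
This identity persists under base change. We use the $x_j$ and $\theta_j$ as generators of both $D(X)$ and $\OO(T^*X)$.

(a) In $D(X_{\Fp})$ we have $\theta^{[p]}(x_j)=(\operatorname{ad}\theta)^p(x_j)=[\theta^p,x_j]$. Applying \eqref{dual} to $\theta^{[p]}$ gives
$$i(\theta)=\theta^p-\sum_j[\theta^p,x_j]\,\theta_j.$$
Thus $\deg i(\theta_k)\le p+2\le2p$. Also $\deg i(x_k)\le p$, and (a) follows because $i$ is a ring homomorphism.

(b) Put $L=\OO(X)[\xi_1,\dots,\xi_n]$ and $h=\sum_jx_j\xi_j$. Extend vector fields to derivations of $L$ that kill the $\xi_j$. Make $L$ a $D(X)$-module by letting functions act by multiplication and letting $\theta$ act as $\theta+\theta(h)$; informally, this is the module $Le^h$. Let $\rho:L\to\OO(T^*X)$ be the $\OO(X)$-algebra homomorphism with $\rho(\xi_j)=\theta_j$, and define the full symbol
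$$\sigma:D(X)\to\OO(T^*X),\qquad \sigma(a)=\rho(a\cdot1).$$
Each generator of $D(X)$ acts on $L$ as a derivation plus a multiplication, so it raises degrees by at most a constant. Hence $\sigma$ has linear growth, say with constant $c'$.

Change base along $S\to\Fp$. For a derivation $\theta$ and an element $g$ of a commutative $\Fp$-algebra, Jacobson's formula \cite[Chapter V, \S7]{J} is the operator identity $(\theta+g)^p=\theta^p+\theta^{p-1}(g)+g^p$. With $g=\theta(h)$ it gives
$$\bigl(\theta+\theta(h)\bigr)^p-\bigl(\theta^{[p]}+\theta^{[p]}(h)\bigr)=\theta(h)^p.$$
That is, $i(\theta)$ acts on $L_{\Fp}$ as multiplication by $\theta(h)^p$. Let $z\mapsto\hat z$ be the $\OO(X)$-algebra homomorphism $\OO(T^*X)\to L$ with $\hat\theta=\theta(h)$. Then $i(z)$ acts as multiplication by $\hat z^{\,p}$ whenever $z$ is a function on $X_{\Fp}$ or a vector field, and hence for every $z$. By \eqref{dual} we have $\rho(\hat z)=z$. Therefore
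$$\sigma(i(z))=z^p.$$
If $\deg i(z)\le pm$, this gives $\deg z^p\le pc'm$, and Lemma \ref{root} yields (b).
\end{proof}

\section{Proof of the main theorem}

We begin with the standard passage from characteristic $p$ to characteristic $0$, a version of which also appears in \cite{T}. We use Cassels' embedding theorem \cite{C}: a finitely generated field of characteristic $0$ embeds in $\mathbb{Q}_p$, for infinitely many $p$, in such a way that a prescribed finite set of nonzero elements maps into $\Zp^\times$.

\begin{lemma}\label{lift}
Let $R,R'$ be finitely generated Poisson $S$-algebras that are projective over $S$, and let $N\ge1$. Assume that for every prime $p$ and every homomorphism $S\to\Zp$ there is a Poisson isomorphism $\psi:R_{\Fp}\to R'_{\Fp}$ such that $\psi$ and $\psi^{-1}$ send the generators to elements of degree at most $N$. Then $R_\CC\cong R'_\CC$ as Poisson algebras.
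\end{lemma}

\begin{proof}
Write the images of the generators of $R$ and $R'$ as combinations of monomials of degree at most $N$, with unknown coefficients $y=(y_1,\dots,y_l)$. These images define mutually inverse Poisson homomorphisms exactly when they satisfy the defining relations, the two composites fix the generators, and brackets of generators are preserved. Since $R$ and $R'$ are direct summands of free $S$-modules, these conditions are expressed, over every $S$-algebra, by the vanishing of one ideal $I\subset S[y]$.

Suppose that $I$ has no zero in $\CC^l$. By the Nullstellensatz, $I$ generates the unit ideal of $\Frac(S)[y]$, so it contains a nonzero $s\in S$. Cassels' theorem gives a homomorphism $S\to\Zp$ sending $s$ to a unit. Then $I$ has no zero in $\Fp^l$, contrary to the assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $X$ and $Y$ are connected, since an equivalence matches the indecomposable factors of the derived categories and these correspond to the connected components. Then $D(X)$ and $D(Y)$ are simple Noetherian rings \cite[Chapter 15]{MR}. As in \cite{T}, we first pass to an ordinary Morita equivalence. By Rickard \cite{R}, derived equivalent algebras over a field admit a two-sided tilting complex. By Yekutieli and Zhang \cite{YZ}, if one of the algebras is simple Noetherian, such a complex is a shift of an invertible bimodule.

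Consequently there are an idempotent $e\in M_r(D(X))$, a $\CC$-algebra isomorphism $\phi:D(Y)\to eM_r(D(X))e$, and elements $u_j,v_j\in M_r(D(X))$ with
\begin{equation}\label{full}
1=\sum_{j=1}^lu_jev_j.
\end{equation}
Choose smooth affine models $X_S,Y_S$ for which the conclusions of Proposition \ref{key} hold, and put
$$A=D(X_S),\qquad B=D(Y_S),\qquad E=M_r(A).$$
By flatness, these algebras embed in their complexifications. Enlarge $S$ so that $e,u_j,v_j\in E$ and $\phi(B)\subset eEe$.

Set $u_0=v_0=1$, and let $G$ be a finite generating set of $E$ containing $1$. Inserting \eqref{full} between consecutive letters gives, for $w_1,\dots,w_m\in G$,
$$ew_1\cdots w_me=\sum_{1\le j_1,\dots,j_{m-1}\le l}(ew_1u_{j_1}e)(ev_{j_1}w_2u_{j_2}e)\cdots(ev_{j_{m-1}}w_me).$$
So $eEe$ is generated by the finitely many elements $ev_jwu_ke$, where $w\in G$ and $0\le j,k\le l$, and the map $E\to eEe$, $a\mapsto eae$, has linear growth. Enlarge $S$ a final time so that these generators lie in $\phi(B)$. Now $\phi:B\to eEe$ is an isomorphism. Regarding elements of $A$ as scalar matrices, we obtain two maps of linear growth:
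\begin{align*}
\alpha&:A\to B, & \alpha(a)&=\phi^{-1}(eae),\\
\beta&:B\to A, & \beta(b)&=\Bigl(\sum_{j=1}^lu_j\phi(b)v_j\Bigr)_{11}.
\end{align*}
Let $c$ be a constant that works for $\alpha$, for $\beta$, and in Proposition \ref{key} for both $X_S$ and $Y_S$.

Fix a homomorphism $S\to\Zp$. By \eqref{full}, the idempotent $e$ generates $E_{\Fp}$ as a two-sided ideal. So, by Morita theory, $z\mapsto ze$ is an isomorphism from $Z(A_{\Fp})=Z(E_{\Fp})$ to $Z(eE_{\Fp}e)$. Thus $\alpha$ restricts to a ring isomorphism $Z(A_{\Fp})\to Z(B_{\Fp})$, and \eqref{full} shows that $\beta$ restricts to its inverse.

This isomorphism preserves the Poisson brackets. Indeed, let $a,b\in A_{\Zp}$ be central modulo $p$. Then $ea(1-e)$ and $(1-e)be$ are both divisible by $p$, so their product $eabe-(eae)(ebe)$ is divisible by $p^2$. The same holds with $a$ and $b$ exchanged, whence $\alpha([a,b])\equiv[\alpha(a),\alpha(b)]\pmod{p^2}$.

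By \eqref{center} and \eqref{bracket}, the maps
$$\psi=i_Y^{-1}\circ\alpha\circ i_X,\qquad \psi^{-1}=i_X^{-1}\circ\beta\circ i_Y$$
are therefore inverse Poisson isomorphisms between $\OO(T^*X_{\Fp})$ and $\OO(T^*Y_{\Fp})$. Let $z$ be a generator of $\OO(T^*X_{\Fp})$. Proposition \ref{key}(a), the linear growth of $\alpha$, and Proposition \ref{key}(b) give in turn
$$\deg i_X(z)\le cp,\qquad \deg\alpha(i_X(z))\le c^2p,\qquad \deg\psi(z)\le c^3.$$
The same argument with $\beta$ bounds $\psi^{-1}$. Lemma \ref{lift}, with $N=c^3$, now gives a Poisson isomorphism $\OO(T^*X)\cong\OO(T^*Y)$ over $\CC$. This is an isomorphism of symplectic varieties $T^*X\cong T^*Y$.
\end{proof}

\end{document}
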